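\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prelm}{Lemma}[section]
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[1]{\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Open Problem}
\newtheorem{df}[thm]{Definition}
\newtheorem{config}[thm]{Configuration}
\newtheorem{constr}[thm]{Construction}
\newtheorem{predf}[prelm]{Definition}
\newtheorem{prent}[prelm]{Notation}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\Petal}{\mathcal{P}}
\newcommand{\Main}{\mathcal{B}}
\newcommand{\Deg}{\mathcal{D}}
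\newcommand{\Maps}{\mathcal{A}}
\newcommand{\Code}{\mathcal{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Constructing $(R,t)$-saturating sets of optimal order\\ over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A point set of $\pg(r-1,q)$ is $(R,t)$-saturating if every $(t-1)$-dimensional subspace is contained in the span of at most $R$ of its points.
These sets correspond to linear codes of codimension $r$ whose $t$-th generalized covering radius is at most $R$.
Alfarano, Marino, Neri and Trombetti showed that they have more than $\frac{R}{e}q^{t(r-R)/R}$ points.

We prove that, whenever $t<R$, this bound is sharp up to a factor depending only on $R$.
This holds for every prime power $q$ if $r\geq2R^3$, and for every $r>R$ if $q^{tr/R}$ is an integer.
If $r\geq 2R^3$ and $R$ divides $tr$, the factor is at most $e+o(1)$ as $q\to\infty$.
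For $t=R\geq2$ no such factor exists.

The main tool is a way of sharing one coordinate between two of the $R$ spanning points in an arbitrary real proportion.
It needs no subfield, and therefore also works over prime fields.
\end{abstract}

\section{Motivation}\label{Sect_Mot}

A saturating set reaches every point of a projective space by a subspace spanned by few of its points.
In this article we ask the same for lines, planes and larger subspaces.
The resulting point sets are the geometric form of the \emph{generalized covering radii} of Elimelech, Firer and Schwartz \cite{EFS}.
If a server stores $n$ linear combinations of $r$ data symbols, the $t$-th generalized covering radius is the number of stored symbols it must read, in the worst case, to answer a batch of $t$ linear queries.
We determine the order of magnitude of the least $n$ for which $R$ reads suffice (see Subsection \ref{Subsec_Codes}).

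\section{Preliminaries}\label{Sect_Prel}

The letter $q$ always denotes a prime power, and $t,R,r$ are integers with $1\leq t\leq R<r$ and $R\geq2$.
We write $[n]:=\{1,\dots,n\}$, with $[0]=\emptyset$, and
\[
    L:=\frac{t(r-R)}{R}.
\]
Elements of $\FF_q^r$ are rows and elements of $\FF_q^t$ are columns.
Unit vectors are denoted by $e_1,e_2,\dots$

\begin{predf}[\cite{AMNT}]
A point set $\Sat$ of $\pg(r-1,q)$ is \emph{$(R,t)$-saturating} if every subspace of projective dimension $t-1$ is contained in a subspace spanned by at most $R$ points of $\Sat$.
\end{predf}

\begin{prent}
The smallest size of an $(R,t)$-saturating set of $\pg(r-1,q)$ is denoted by $s_q(r,R,t)$.
\end{prent}

It will be convenient to treat the subspace that has to be saturated one coordinate at a time.

\begin{predf}
A \emph{target} is a $(t\times r)$-matrix $X$ over $\FF_q$ of rank $t$; its columns are denoted by $x_1,\dots,x_r$.
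A set $\Sat\subseteq\FF_q^r$ \emph{covers} $X$ if there are $P_1,\dots,P_R\in\Sat$ and $m_1,\dots,m_R\in\FF_q^t$ such that
\begin{equation}\label{Eq_Cover}
    x_c=\sum_{i=1}^R P_{i,c}\,m_i\qquad\text{for all }c\in[r],
\end{equation}
where $P_{i,c}$ is the $c$-th coordinate of $P_i$.
We call $m_1,\dots,m_R$ the \emph{generators}.
\end{predf}

\begin{prelm}\label{Lm_Cover}
If $\Sat$ covers every target, then $s_q(r,R,t)\leq|\Sat|$.
If $A\in\textnormal{GL}(r,q)$ and $\Sat$ covers $XA$, then $\Sat A^{-1}$ covers $X$.
\end{prelm}
\begin{proof}
Equation \eqref{Eq_Cover} says that $X=MP$, where $M$ has columns $m_i$ and $P$ has rows $P_i$.
Equivalently, the row space of $X$ lies in the span of the $P_i$.
Both claims follow, the first by taking the points represented by the non-zero vectors of $\Sat$.
\end{proof}

We also need the following familiar fact.

\begin{prelm}[{\cite[Lemma 2.1]{Alon}}]\label{Lm_Grid}
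Let $f$ be a non-zero polynomial in $n$ variables over a field, and let $\Gamma$ be a finite subset of that field.
If $f$ has degree less than $|\Gamma|$ in each variable, then $f$ does not vanish on all of $\Gamma^n$.
\end{prelm}

\section{Outline and main results}\label{Sect_Outline}

Section \ref{Sect_Codes} gives the link with covering codes, recalls the lower bound $s_q(r,R,t)>\frac{R}{e}q^L$ and formulates the problem of matching it (Open Problem \ref{Prob_Main}).
Earlier upper bounds are discussed in Section \ref{Sect_Comp}.
Section \ref{Sect_Share} contains an additive property of $\FF_q$ and can be read on its own.

\bigskip
The constructions are in Section \ref{Sect_Constr}.
Our main result is the following.

\begin{restated}{Thm_Main}
For every $R$ there is a constant $C(R)$ such that, for all $t<R$, all $r\geq2R^3$ and all prime powers $q$,
\[
    s_q(r,R,t)\leq C(R)\,q^{\frac{t(r-R)}{R}}.
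\]
\end{restated}

The constant we obtain is large.
When the exponent is an integer and $q$ is large, however, we come within a factor $e+o(1)$ of the lower bound.

\begin{restated}{Thm_Divisible}
Let $t<R$ and $r\geq2R^3$, and suppose that $R$ divides $tr$.
Then
\[
    s_q(r,R,t)\leq R\left(1+C(R)\,q^{-1/R}\right)q^{\frac{t(r-R)}{R}}.
\]
\end{restated}

If $\FF_q$ has a suitable subfield, for instance if $q$ is an $R$-th power, no assumption on $r$ is needed.

\begin{restated}{Thm_Subfield}
For every $R$ there is a constant $C'(R)$ such that $s_q(r,R,t)\leq C'(R)\,q^{\frac{t(r-R)}{R}}$ whenever $t<R<r$ and $q^{tr/R}$ is an integer.
\end{restated}

Finally, Theorem \ref{Thm_Equal} shows that all three statements are false for $t=R$.
The coding-theoretic consequence is stated in Corollary \ref{Crl_Codes}.

\section{Covering codes and the research goal}\label{Sect_Codes}

\subsection{Translation to generalized covering radii}\label{Subsec_Codes}

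\begin{df}[\cite{EFS}]
Let $\Code$ be a $q$-ary linear code of length $n$ and codimension $r$, with $(r\times n)$ parity check matrix $H$.
Its \emph{$t$-th generalized covering radius} $R_t(\Code)$ is the least $R$ such that any $t$ syndromes lie in the span of a common set of at most $R$ columns of $H$.
\end{df}

Thus $R_t(\Code)\leq R$ precisely when the non-zero columns of $H$ represent an $(R,t)$-saturating set \cite[Section 3]{AMNT}.
In particular, $s_q(r,R,t)$ is the shortest length of a $q$-ary linear code of codimension $r$ with $R_t(\Code)\leq R$.

By \cite[Lemma 7]{EFS}, $R_t(\Code)$ is also the ordinary covering radius of the code $\Code\otimes\FF_{q^t}$.
The efficiency of a code with $R_t(\Code)\leq R$ is therefore measured by the \emph{density}
\[
    \mu_{R,t}(\Code):=\frac{1}{q^{tr}}\sum_{i=0}^R\binom{n}{i}(q^t-1)^i\geq1.
\]

\subsection{A lower bound on $\boldsymbol{s_q(r,R,t)}$}

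Any $R$ points span a subspace containing a limited number of $(t-1)$-spaces.
Counting these gives the bound below; for $t=1$ it is \cite[Proposition 4.2.1]{Denaux}.

\begin{res}[{\cite[Section 4]{AMNT}}]\label{Res_Lower}
$\displaystyle s_q(r,R,t)>\frac{R}{e}\,q^{\frac{t(r-R)}{R}}+\frac{R-1}{2}$, where $e$ is Euler's number.
\end{res}

For $t\geq2$ this leaves the following question, which to our knowledge has not been answered.

\begin{prob}\label{Prob_Main}
For which pairs $(R,t)$ is there a constant $C$, independent of $q$ and $r$, such that $s_q(r,R,t)\leq C\,q^{t(r-R)/R}$ for all $q$ and all large $r$?
\end{prob}

By Theorems \ref{Thm_Main} and \ref{Thm_Equal}, the answer is: exactly when $t<R$.

\section{Comparison with relevant known results}\label{Sect_Comp}

\subsection{Known results for $\boldsymbol{t=1}$}

The case $t=1$ is that of ordinary saturating sets and covering codes; see \cite{DGMP} for an account.
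Our proofs are valid in this case too, but our interest lies in $t\geq2$.
We mention only the construction that is closest to ours.

\begin{res}[{\cite[Section 7]{Denaux}}]\label{Res_Denaux}
Let $2<R<r$ and $q=(q')^R$. Then
\[
    s_q(r,R,1)\leq\frac{R(R+1)}{2}(q')^{r-R}+R(R-1)\frac{(q')^{r-R}-1}{q'-1}.
\]
\end{res}

The set behind Result \ref{Res_Denaux} is built from \emph{flowers}: $R$ independent subspaces (petals) through a common subspace of codimension $R$, with one spanning point taken from each petal.
The petals carry several subgeometries in different positions.
Construction \ref{Constr_Main} has the same flower shape, and Subsection \ref{Subsec_Subfield} uses subgeometries in the same way.
For $t\geq2$ one must in addition handle subspaces that meet the common subspace without lying in it, and over prime fields there are no subgeometries to use.

\subsection{Known results for $\boldsymbol{t\geq2}$}

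\begin{res}[{\cite[Section 3]{AMNT}}]\label{Res_AMNT}
An $(R',1)$-saturating set is $(tR',t)$-saturating.
The $(t,t)$-saturating sets are precisely the $t$-fold strong blocking sets of \cite{DGMP}.
\end{res}

By Result \ref{Res_Lower}, the first statement can only produce sets with more than $\frac1e q^{r/\lfloor R/t\rfloor-1}$ points.
This exceeds $q^L$ by a factor of order $q^{t-1}$ if $t$ divides $R$, and by a factor exponential in $r$ otherwise.

As for the second statement, $t$-fold strong blocking sets with $O_t(rq^{r-t})$ points exist if $q>r$ \cite{FS}.
If $t\mid R$ and $R\mid tr$, the direct sum of $R/t$ such sets, each in vector dimension $tr/R$, is $(R,t)$-saturating and has $O_R(rq^L)$ points.
Theorem \ref{Thm_Equal} shows that no improvement of the strong blocking sets can turn this into a bound that is uniform in $q$ and $r$.

Further constructions, based on graphs and projective configurations, are given in \cite[Section 5]{AMNT}.
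We know of no earlier upper bound, for any $t\geq2$, whose ratio to Result \ref{Res_Lower} is bounded independently of both $q$ and $r$.
The optimal rate when $R$ is proportional to the length was determined in \cite{LSW}, and specific families of codes are treated, for example, in \cite{LX,XYZ}.

\section{Sharing a coordinate between two points}\label{Sect_Share}

Let $0\leq\theta<1$.
We would like sets $D,Y\subseteq\FF_q$, of sizes about $q^\theta$ and $q^{1-\theta}$, with $D+\lambda Y=\FF_q$ for every $\lambda\neq0$.
In this section we obtain a substitute.
The set $D$ is enlarged for exceptional values of $\lambda$, but only in the presence of two other field elements that are at least as exceptional.
On average, this costs a constant factor.

\subsection{Preliminaries}

Both lemmas below are standard in sum-product theory, where averaging over the dilation factor is a basic device (see e.g.\ \cite{BKT}).

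\begin{lm}\label{Lm_Dilates}
Let $A,B\subseteq\FF_q$ be non-empty.
Then $(A-A)+\lambda(B-B)\neq\FF_q$ for at most $\frac{q^2}{|A||B|}$ values $\lambda\in\FF_q^*$.
\end{lm}
\begin{proof}
Fix a non-trivial additive character $\chi$ and put $\widehat A(\xi):=\sum_{a\in A}\chi(\xi a)$, and similarly for $B$.
The number of solutions of $a-a'+\lambda(b-b')=z$ with $a,a'\in A$ and $b,b'\in B$ equals
\[
    \frac1q\sum_{\xi\in\FF_q}|\widehat A(\xi)|^2\,|\widehat B(\lambda\xi)|^2\,\chi(-\xi z).
\]
If this vanishes for some $z$, then
\[
    E(\lambda):=\sum_{\xi\neq0}|\widehat A(\xi)|^2\,|\widehat B(\lambda\xi)|^2\geq|A|^2|B|^2.
\]
On the other hand, Parseval's identity gives
\[
    \sum_{\lambda\neq0}E(\lambda)=\sum_{\xi\neq0}|\widehat A(\xi)|^2\sum_{\eta\neq0}|\widehat B(\eta)|^2\leq q^2|A||B|.\qedhere
\]
\end{proof}

\begin{lm}\label{Lm_Doubling}
For every real $y\geq1$ there is a set $A\subseteq\FF_q$ with $|A|\geq\min\{y,q\}$ and $|A-A|\leq4y$.
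\end{lm}
\begin{proof}
If $y\geq q$, take $A=\FF_q$.
Otherwise, let $p$ be the characteristic and choose the integer $a$ with $p^a\leq y<p^{a+1}\leq q$.
Put $n:=\lceil y/p^a\rceil\leq p$.
Take an $\FF_p$-subspace $W$ of size $p^a$ and an element $w\notin W$, and let $A:=W+\{0,w,\dots,(n-1)w\}$.
Then $y\leq|A|=np^a\leq2y$ and $|A-A|\leq(2n-1)p^a\leq4y$.
\end{proof}

\subsection{Levels and witnesses}

\begin{prop}\label{Prop_Share}
Let $0\leq\theta<1$.
There are a function $\nu:\FF_q^*\to\{0,1,2,\dots\}$ and sets $Y\subseteq\FF_q$ and $Z\subseteq\FF_q^3$, with
\[
    |Y|\leq4q^{1-\theta}\qquad\text{and}\qquad|Z|\leq32q^{2+\theta},
\]
that have the following property.
If $\lambda,w,w'\in\FF_q^*$ satisfy $\nu(\lambda)\leq\min\{\nu(w),\nu(w')\}$, then every $z\in\FF_q$ can be written as $z=u+\lambda v$ with $(w,w',u)\in Z$ and $v\in Y$.
\end{prop}
\begin{proof}
Apply Lemma \ref{Lm_Doubling} with $y=q^{1-\theta}$ to get a set $B$, and with $y=2^iq^\theta$ to get sets $A_i$ for $i\geq0$.
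Put $Y:=B-B$, $D_i:=A_i-A_i$ and
\[
    E_i:=\{\lambda\in\FF_q^*:D_i+\lambda Y\neq\FF_q\}.
\]
If $2^iq^\theta\geq q$, then $A_i=\FF_q$ and $E_i$ is empty.
Otherwise $|A_i||B|\geq2^iq$, so that $|E_i|\leq2^{-i}q$ by Lemma \ref{Lm_Dilates}.

Let $\nu(\lambda)$ be the least $i$ with $\lambda\notin E_i$, and put $F_i:=\{\lambda\in\FF_q^*:\nu(\lambda)\geq i\}$.
Since $F_i\subseteq E_{i-1}$ for $i\geq1$, we have $|F_i|\leq2^{1-i}q$ for all $i\geq0$.
Hence $Z:=\bigcup_{i\geq0}(F_i\times F_i\times D_i)$ satisfies
\[
    |Z|\leq\sum_{i\geq0}4^{1-i}q^2\cdot4\cdot2^iq^\theta=32q^{2+\theta}.
\]
Given $\lambda,w,w'$ as in the statement, let $i:=\nu(\lambda)$.
Then $w,w'\in F_i$ and $D_i+\lambda Y=\FF_q$, which proves the property.
\end{proof}

We call $\nu(\lambda)$ the \emph{level} of $\lambda$, and $w,w'$ \emph{witnesses} for $\lambda$.

\section{Constructing $\boldsymbol{(R,t)}$-saturating sets}\label{Sect_Constr}

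Except in Subsection \ref{Subsec_Equal}, we assume from now on that $t<R$.

\subsection{Preliminaries}

If any $t$ generators are linearly independent, each equation in \eqref{Eq_Cover} can be solved with $P_{i,c}=0$ for all $i$ outside a prescribed $t$-set $J_c$.
The next lemma, a form of McNaughton's wrap-around rule \cite{McNaughton}, spreads these sets over the $R$ points.

\begin{lm}\label{Lm_Supports}
Let $n\geq1$ and let $d_1,\dots,d_R\in\{0,1,\dots,n\}$ have sum $tn$.
Then there are $t$-subsets $J_1,\dots,J_n$ of $[R]$ such that every $i\in[R]$ belongs to exactly $d_i$ of them.
\end{lm}
\begin{proof}
Write down $d_1$ copies of $1$, followed by $d_2$ copies of $2$, and so on.
Let $J_c$ consist of the $t$ entries in the positions congruent to $c$ modulo $n$.
As $d_i\leq n$, these entries are distinct.
\end{proof}

Over small fields there may be no $R$ vectors of which any $t$ are independent, so we also use a weaker notion.
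A \emph{window} is a set of $t$ cyclically consecutive elements of $[R]$.
For $c\geq1$, let $J_c^\circ$ be the window obtained by reducing $(c-1)t+1,\dots,ct$ modulo $R$.
Every $i\in[R]$ lies in $\lfloor tn/R\rfloor$ or $\lceil tn/R\rceil$ of the windows $J_1^\circ,\dots,J_n^\circ$.

\begin{lm}[cf.\ \cite{HT}]\label{Lm_Windows}
Over every field, and for all $1\leq k\leq n$, there is a $(k\times n)$-matrix in which any $k$ cyclically consecutive columns are linearly independent.
\end{lm}
\begin{proof}
We use induction on $n$; for $k=n$ take the identity matrix $I_k$.
If $k\leq n/2$, take such a matrix of size $k\times(n-k)$, row-reduce it so that it starts with $I_k$, and put another copy of $I_k$ in front.
Any $k$ cyclically consecutive columns of the new matrix either form a permutation of the columns of $I_k$, or are cyclically consecutive columns of the old matrix.
If $n/2<k<n$, take such a matrix of size $(n-k)\times n$ from the previous case, and pass to a generator matrix of the dual code.
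This works because the information sets of the dual code are the complements of those of the code.
\end{proof}

\begin{crl}\label{Crl_Crude}
Some set of at most $Rq^{L+R}$ vectors covers every target.
\end{crl}
\begin{proof}
As generators, take the columns of a $(t\times R)$-matrix from Lemma \ref{Lm_Windows}, and expand $x_c$ in the basis $\{m_i:i\in J_c^\circ\}$.
Then $P_i$ lies in a fixed coordinate subspace of dimension at most $\lceil tr/R\rceil\leq L+t+1\leq L+R$.
\end{proof}

This disposes of bounded $q$.
The next lemma disposes of the targets that are very degenerate on their first coordinates, and is the reason why our constant does not grow with $r$.

\begin{lm}\label{Lm_Degenerate}
Let $q\geq R$ and $r\geq2R^3$.
There is a set $\Deg$ of at most $Rq^{L-1}$ vectors that covers every target whose first $2R^2$ columns do not span $\FF_q^t$.
\end{lm}
\begin{proof}
Put $h:=R(t+2)\leq2R^2$ and $D:=\lfloor L\rfloor-1$.
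We have $L-1\geq t(2R^2-1)-1\geq h$, and $r-L\geq r/R\geq h$ because $t<R$.
Hence $h\leq D\leq r-h$.
Moreover $RD\geq t(r-R)-2R=tr-h$, so
\[
    (t-1)(D-h)+(R-t+1)D=RD-(t-1)h\geq t(r-h).
\]
We can therefore choose non-negative integers $d_1,\dots,d_R$ with sum $t(r-h)$ such that $d_i\leq D-h$ for $i<t$ and $d_i\leq D$ for $i\geq t$.
Lemma \ref{Lm_Supports} gives $t$-sets $J_{h+1},\dots,J_r$ with $i$ in exactly $d_i$ of them.
Put $J_c:=[t-1]$ for $c\leq h$.
Every $i$ now lies in at most $D$ of the sets $J_1,\dots,J_r$.
Let $\Deg$ be the union, over $i\in[R]$, of the subspaces $\langle e_c:i\in J_c\rangle$ of $\FF_q^r$.
Then $|\Deg|\leq Rq^D\leq Rq^{L-1}$.

Let $X$ be a target as in the statement, and let $H$ be a hyperplane of $\FF_q^t$ containing $x_1,\dots,x_h$.
Multiplying a $(t\times R)$ Vandermonde matrix by a suitable invertible matrix, we find generators of which any $t$ are independent and for which $\langle m_1,\dots,m_{t-1}\rangle=H$.
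Then $x_c\in\langle m_i:i\in J_c\rangle$ for all $c\in[r]$, so $\Deg$ covers $X$.
\end{proof}

\subsection{Constructing the saturating set}

We first describe the idea.
The first $R$ columns of the target will serve as generators, so the first $R$ coordinates of the $P_i$ are fixed.
Each of the other $r-R$ columns requires $t$ of the points to have an unrestricted coordinate.
This is an average of $L$ such coordinates per point, which need not be an integer.
We let each of $P_1,\dots,P_{R-1}$ share one coordinate with $P_R$, using Proposition \ref{Prop_Share}.
The witnesses will be two other coordinates of the same point, and we make sure that they exist by choosing the last generator carefully.

A parameter $\delta$ records whether one column of the target is known to lie in the span of $t-1$ generators.
The case $\delta=1$ is needed only for Theorem \ref{Thm_Divisible}.

\begin{config}\label{Conf_Main}
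Let $r\geq2R^3$ and $\delta\in\{0,1\}$, and put
\[
    g:=2R^2,\qquad L_\delta:=L-\frac{\delta}{R},\qquad\theta:=L_\delta-\lfloor L_\delta\rfloor.
\]
Let $\nu$, $Y$ and $Z$ be given by Proposition \ref{Prop_Share} for this $\theta$.
Divide the $r$ coordinates into
\begin{itemize}
    \item the set $[R]$,
    \item the triples $G_j:=(R+3j-2,\,R+3j-1,\,R+3j)$, for $j\in[R-1]$, and
    \item the set $K:=\{4R-2,\dots,r\}$, which contains $g$.
\end{itemize}
For every $j\in[R-1]$, fix a set $I_j\subseteq[R-1]\setminus\{j\}$ of size $t-1$; this is possible since $t<R$.
For $i\in[R]$ and $j\in[R-1]$, define a set $W_{ij}\subseteq\FF_q^3$ and a real number $a_{ij}$ by
\[
    (W_{ij},a_{ij}):=\begin{cases}
        (Z,\ 2+\theta)&\text{if }i=j,\\
        (\{(0,0)\}\times Y,\ 1-\theta)&\text{if }i=R,\\
        (\FF_q^3,\ 3)&\text{if }i\in I_j,\\
        (\{(0,0,0)\},\ 0)&\text{otherwise.}
    \end{cases}
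\]
\end{config}

\begin{lm}\label{Lm_Balance}
Consider Configuration \ref{Conf_Main}.
There are sets $J_c\subseteq[R]$, for $c\in K$, all of size $t$ except that $J_g=[t-1]$ if $\delta=1$, such that
\[
    \sum_{j=1}^{R-1}a_{ij}+|\{c\in K:i\in J_c\}|=L_\delta\qquad\text{for every }i\in[R].
\]
\end{lm}
\begin{proof}
Put $a_i:=\delta+\sum_ja_{ij}$ if $i<t$, and $a_i:=\sum_ja_{ij}$ if $i\geq t$.
Let $d_i:=L_\delta-a_i$ and $n:=|K|-\delta=r-4R+3-\delta$.
It suffices to check that Lemma \ref{Lm_Supports} applies to these numbers.
Since $\sum_ia_{ij}=3t$ for every $j$,
\[
    \sum_{i=1}^Rd_i=t(r-R)-\delta-3t(R-1)-\delta(t-1)=tn.
\]
For $i<R$ the number $a_i-\theta$ is an integer, and hence so is $d_i$.
By the displayed equation, $d_R$ is an integer too.
Next, $0\leq a_i\leq3R-2$ and $L_\delta\geq2R^2-\frac32\geq3R-2$, so $0\leq d_i\leq L$.
Finally, as $t<R$,
\[
    n-L\geq\frac{r-R}{R}-3R+2\geq2R^2-3R+1\geq0.\qedhere
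\]
\end{proof}

\begin{constr}\label{Constr_Main}
Consider Configuration \ref{Conf_Main}, and fix sets $J_c$ as in Lemma \ref{Lm_Balance}.
For $i\in[R]$, let $\Petal_i$ consist of all vectors of $\FF_q^r$
\begin{itemize}
    \item whose restriction to $[R]$ is $e_i$,
    \item whose restriction to $G_j$ lies in $W_{ij}$, for every $j\in[R-1]$, and
    \item whose $c$-th coordinate is zero for every $c\in K$ with $i\notin J_c$.
\end{itemize}
Define $\Main_\delta:=\Petal_1\cup\dots\cup\Petal_R$.
\end{constr}

By Proposition \ref{Prop_Share} and Lemma \ref{Lm_Balance}, $|\Petal_i|\leq32q^{L_\delta}$ for $i<R$, and $|\Petal_R|\leq4^{R-1}q^{L_\delta}$.
Therefore
\begin{equation}\label{Eq_Size}
    |\Main_\delta|\leq(32R+4^R)\,q^{L_\delta}.
\end{equation}

\begin{df}
Consider Configuration \ref{Conf_Main}.
A target $X$ is \emph{$\delta$-arranged} if it satisfies the following conditions.
\begin{itemize}
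    \item[(A1)] Any $t$ of the columns $x_1,\dots,x_{g-1}$ are linearly independent.
    \item[(A2)] If $\delta=1$, then $x_g\in\langle x_1,\dots,x_{t-1}\rangle$.
    \item[(A3)] For $j\in[R-1]$, let $\varphi_j$ be the linear form on $\FF_q^t$ with $\varphi_j(x_j)=1$ and $\varphi_j(x_i)=0$ for all $i\in I_j$. Then
    \[
        \nu\big(\varphi_j(x_R)\big)\leq\min\left\{\nu\big(\varphi_j(x_{R+3j-2})\big),\ \nu\big(\varphi_j(x_{R+3j-1})\big)\right\}.
    \]
\end{itemize}
\end{df}

Condition (A3) makes sense: by (A1), the form $\varphi_j$ exists, is unique, and is non-zero on each of $x_R,\dots,x_{g-1}$, while $R+3j-1\leq4R-4\leq g-1$.

\begin{lm}\label{Lm_Covers}
The set $\Main_\delta$ covers every $\delta$-arranged target.
\end{lm}
\begin{proof}
Take $m_i:=x_i$ for $i\in[R]$.
We choose the coordinates of vectors $P_i\in\Petal_i$ so that \eqref{Eq_Cover} holds.
For $c\in[R]$ this is automatic.
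For $c\in K$, conditions (A1) and (A2) give $x_c\in\langle x_i:i\in J_c\rangle$, and we take the corresponding coefficients.

Now consider a triple $G_j$, and put
\[
    \lambda:=\varphi_j(x_R),\qquad w:=\varphi_j(x_{R+3j-2}),\qquad w':=\varphi_j(x_{R+3j-1}).
\]
By (A3) and Proposition \ref{Prop_Share}, we can write $\varphi_j(x_{R+3j})=u+\lambda v$ with $(w,w',u)\in Z$ and $v\in Y$.
On $G_j$, let $P_j$ equal $(w,w',u)$ and let $P_R$ equal $(0,0,v)$.
The three vectors
\[
    x_{R+3j-2}-wx_j,\qquad x_{R+3j-1}-w'x_j,\qquad x_{R+3j}-ux_j-vx_R
\]
lie in $\ker\varphi_j=\langle x_i:i\in I_j\rangle$.
Their coefficients provide the coordinates on $G_j$ of the $P_i$ with $i\in I_j$.
All other $P_i$ are zero on $G_j$.
\end{proof}

It remains to arrange an arbitrary target by one of a bounded number of coordinate changes.

\begin{lm}\label{Lm_Arrange}
Consider Configuration \ref{Conf_Main}, and let $q\geq2^g$.
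There is a set $\Maps\subseteq\textnormal{GL}(r,q)$ of size at most $2^{g^3}$ with the following property.
Let $X$ be a target whose first $g$ columns span $\FF_q^t$ and, if $\delta=1$, whose first $t$ columns are linearly dependent.
Then $XA$ is $\delta$-arranged for some $A\in\Maps$.
\end{lm}
\begin{proof}
Fix $\Gamma\subseteq\FF_q$ of size $2^g$ containing $0$ and $1$.
Let $\Maps$ consist of the invertible block diagonal matrices $\textnormal{diag}(B,I_{r-g})$, where $B$ is a $(g\times g)$-matrix with entries in $\Gamma$.
Let $X_0$ be formed by the first $g$ columns of $X$.

\bigskip
\underline{Step 1}: conditions (A1) and (A2).

If $\delta=0$, regard all entries of $B$ as indeterminates.
If $\delta=1$, let $a$ be the least integer with $x_{a+1}\in\langle x_1,\dots,x_a\rangle$, so that $0\leq a\leq t-1$ and $x_1,\dots,x_a$ are independent.
In that case, let the first $a$ columns of $B$ be $e_1,\dots,e_a$, let its last column be $e_{a+1}$, and regard the other entries as indeterminates.
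Consider
\[
    f:=\det B\cdot\prod_{J\subseteq[g-1],\ |J|=t}\det(X_0B)_J,
\]
where the subscript $J$ selects columns.
The factor $\det B$ is a non-zero polynomial.
So is every other factor: the prescribed columns of $(X_0B)_J$ are independent, and its other columns can take arbitrary values because $X_0$ has rank $t$.
There are fewer than $2^g$ factors, each of degree at most $1$ in each indeterminate.
By Lemma \ref{Lm_Grid}, $f$ is non-zero for some choice of entries in $\Gamma$.
This gives $A\in\Maps$ such that $XA$ satisfies (A1) and (A2).

\bigskip
\underline{Step 2}: condition (A3).

From now on, $x_c$ and $\varphi_j$ refer to $XA$.
Put $\Omega:=\{R,\dots,g-1\}$.
Permuting the columns of $A$ indexed by $\Omega$ keeps $A$ in $\Maps$, preserves (A1) and (A2), and does not change the forms $\varphi_j$.

For every $j\in[R-1]$, let $T_j\subseteq\Omega$ consist of $2(R-1)$ indices $c$ for which $\nu(\varphi_j(x_c))$ is largest, ties being broken arbitrarily.
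Since $|\Omega|=2R^2-R>2(R-1)^2$, some $c^*\in\Omega$ lies in none of the sets $T_j$.
Choose two indices from each $T_j$ in turn, in such a way that all $2(R-1)$ chosen indices are distinct.
Move column $c^*$ to position $R$, and the two columns chosen from $T_j$ to positions $R+3j-2$ and $R+3j-1$.
Then (A3) holds.
\end{proof}

\begin{prop}\label{Prop_Both}
There is a constant $C(R)$ such that the following holds for all $t<R$, all $r\geq2R^3$ and all $q$.
\begin{enumerate}
    \item Some set of at most $C(R)q^L$ vectors covers every target.
    \item Some set of at most $C(R)q^{L-1/R}$ vectors covers every target whose first $t$ columns are linearly dependent.
\end{enumerate}
\end{prop}
\begin{proof}
If $q<2^g$, the set of Corollary \ref{Crl_Crude} has at most $R\,2^{g(R+1)}q^{L-1}$ elements and serves for both statements.
If $q\geq2^g$, take $\delta=0$ for the first statement and $\delta=1$ for the second, and consider
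\[
    \Deg\cup\bigcup_{A\in\Maps}\Main_\delta A^{-1}.
\]
If the first $g$ columns of a target do not span $\FF_q^t$, it is covered by $\Deg$ (Lemma \ref{Lm_Degenerate}).
Every other target in question is covered by one of the sets $\Main_\delta A^{-1}$, by Lemmas \ref{Lm_Arrange}, \ref{Lm_Covers} and \ref{Lm_Cover}.
By \eqref{Eq_Size}, we may take $C(R):=(33R+4^R)\,2^{8R^6}$ in all cases.
\end{proof}

Together with Lemma \ref{Lm_Cover}, the first statement is our main result.

\begin{thm}\label{Thm_Main}
For every $R$ there is a constant $C(R)$ such that, for all $t<R$, all $r\geq2R^3$ and all prime powers $q$,
\[
    s_q(r,R,t)\leq C(R)\,q^{\frac{t(r-R)}{R}}.
\]
\end{thm}

The second statement shows that the targets missed by a single flower can be covered at negligible cost.

\begin{thm}\label{Thm_Divisible}
Let $t<R$ and $r\geq2R^3$, and suppose that $R$ divides $tr$.
Then
\[
    s_q(r,R,t)\leq R\left(1+C(R)\,q^{-1/R}\right)q^{\frac{t(r-R)}{R}}.
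\]
\end{thm}
\begin{proof}
Since $L$ is an integer, every $i\in[R]$ lies in exactly $L$ of the windows $J_1^\circ,\dots,J_{r-R}^\circ$.
Hence the $R$ sets
\[
    e_i+\langle e_{R+c}:c\in[r-R],\ i\in J_c^\circ\rangle,\qquad i\in[R],
\]
have $q^L$ elements each.
Taking $m_i:=x_i$, we see that their union covers every target for which $\{x_i:i\in J\}$ is a basis for all windows $J$.
For any other target, a cyclic shift of the first $R$ columns makes the first $t$ columns dependent.
Such targets are thus covered by $R$ images of the set in Proposition \ref{Prop_Both}(2).
\end{proof}

In the language of Subsection \ref{Subsec_Codes}, we obtain the following.

\begin{crl}\label{Crl_Codes}
Let $t<R$ and $r\geq2R^3$, and let $q$ be any prime power.
The shortest $q$-ary linear code $\Code$ of codimension $r$ with $R_t(\Code)\leq R$ has length $n$ satisfying
\[
    \frac{R}{e}\,q^{\frac{t(r-R)}{R}}<n\leq C(R)\,q^{\frac{t(r-R)}{R}},
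\]
and its density $\mu_{R,t}(\Code)$ is at most $(R+1)C(R)^R$.
\end{crl}
\begin{proof}
The bounds on $n$ are Result \ref{Res_Lower} and Theorem \ref{Thm_Main}.
Furthermore, $\mu_{R,t}(\Code)\leq(R+1)(nq^t)^Rq^{-tr}$ and $nq^t\leq C(R)q^{tr/R}$.
\end{proof}

\subsection{Small codimensions using subgeometries}\label{Subsec_Subfield}

When $\FF_q$ has a suitable subfield, coordinates can be split exactly and no witnesses are needed.
The petals below are affine parts of subgeometries, and, as in \cite{Denaux}, we use several of them in different positions.

\begin{thm}\label{Thm_Subfield}
For every $R$ there is a constant $C'(R)$ such that $s_q(r,R,t)\leq C'(R)\,q^{\frac{t(r-R)}{R}}$ whenever $t<R<r$ and $q^{tr/R}$ is an integer.
\end{thm}
\begin{proof}
By Theorem \ref{Thm_Main} we may assume that $r<2R^3$.
Let $n$ be the least positive integer for which $nL$ is an integer; then $n$ divides $R$.
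Write $q=p^h$ with $p$ prime.
By assumption $hL$ is an integer, so $n$ divides $h$ and $q=(q')^n$ for a prime power $q'$.
If $q'\leq R^2r$, then $q$ is bounded in terms of $R$ and Corollary \ref{Crl_Crude} applies.
Assume therefore that $q'>R^2r$.

Put $k:=r-R$, and use a basis of $\FF_q$ over $\FF_{q'}$ to identify $\FF_q^k$ with $\FF_{q'}^{nk}$.
For $i\in[R]$, let $U_i\subseteq\FF_q^k$ be the $\FF_{q'}$-subspace spanned by those unit vectors $e_c$ of $\FF_{q'}^{nk}$ for which $i\in J_c^\circ$.
It has dimension $tnk/R=nL$, so $|U_i|=q^L$.
Define
\[
    \Main:=\{(e_i,u)\in\FF_q^R\times\FF_q^k:i\in[R],\ u\in U_i\}.
\]
For a $(t\times R)$-matrix $M$ over $\FF_q$ with columns $m_i$, consider the $\FF_{q'}$-linear map
\[
    \Psi_M:U_1\oplus\dots\oplus U_R\to\FF_q^{t\times k}:(u_1,\dots,u_R)\mapsto\sum_{i=1}^Rm_iu_i.
\]
Both spaces have dimension $tnk$ over $\FF_{q'}$.
If $\Psi_M$ is bijective, then $\Main$ covers every target whose first $R$ columns form $M$.
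With respect to fixed bases, $\Delta(M):=\det\Psi_M$ is a polynomial of degree at most $tnk$ in the $\FF_{q'}$-coordinates of $M$.
Let $M_0$ be a $(t\times R)$-matrix over $\FF_{q'}$ as in Lemma \ref{Lm_Windows}.
The map $\Psi_{M_0}$ acts on each of the $nk$ coordinates separately, on the $c$-th one by the invertible submatrix of $M_0$ indexed by $J_c^\circ$.
Hence $\Delta(M_0)\neq0$.

Fix a target $X$.
For an $(r\times r)$-matrix $A$ over $\FF_q$, let $f(A)$ be the product of the determinant of $A$, viewed as an $\FF_{q'}$-linear map, and the value of $\Delta$ at the first $R$ columns of $XA$.
Both factors are non-zero polynomials in the $nr^2$ coordinates of $A$ over $\FF_{q'}$; for the second, note that the first $R$ columns of $XA$ can be made equal to $M_0$.
The degree of $f$ is at most $nr+tnk\leq R^2r$.

Choose $\Gamma\subseteq\FF_{q'}$ of size $R^2r+1$, independently of $X$.
By Lemma \ref{Lm_Grid}, there is an invertible $A$ with all coordinates in $\Gamma$ such that $\Main$ covers $XA$.
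So the union of at most $(R^2r+1)^{Rr^2}$ sets $\Main A^{-1}$, each of size $Rq^L$, covers every target.
As $r<2R^3$, the number of sets is bounded in terms of $R$.
\end{proof}

\subsection{The case $\boldsymbol{t=R}$}\label{Subsec_Equal}

We finish by showing that the assumption $t<R$ is necessary.
This follows by combining the affine description of strong blocking sets \cite[Lemma 1.2]{BDHP} with the following density theorem.

\begin{res}[\cite{FK}]\label{Res_FK}
Fix $q$, an integer $d\geq1$ and $\varepsilon>0$.
If $r$ is large enough, every subset of $\FF_q^r$ with at least $\varepsilon q^r$ elements contains an affine subspace of dimension $d$.
\end{res}

\begin{thm}\label{Thm_Equal}
Fix $R\geq2$ and $q$. Then
\[
    \lim_{r\to\infty}\frac{s_q(r,R,R)}{q^{r-R}}=\frac{q^R}{q-1}.
\]
In particular, no constant as in Open Problem \ref{Prob_Main} exists for $t=R$.
\end{thm}
\begin{proof}
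Let $\Sat$ be an $(R,R)$-saturating set, and let $E$ be the set of non-zero vectors that represent points outside $\Sat$.
Suppose that $E$ contains an affine subspace $\alpha$ of dimension $R-1$.
Since $0\notin\alpha$, it spans an $R$-dimensional vector space $T$, and all points of $\Sat$ in $T$ lie in the hyperplane of $T$ parallel to $\alpha$.
But $T$ is contained in, and hence equal to, the span of $R$ points of $\Sat$, a contradiction.

By Result \ref{Res_FK}, $|E|=o(q^r)$, so $|\Sat|=(1-o(1))\frac{q^r}{q-1}$.
As the set of all points is $(R,R)$-saturating, the limit follows.
It is unbounded as a function of $q$.
\end{proof}

For $t<R$, our results leave out only the codimensions below $2R^3$ for which $q^{tr/R}$ is not an integer, and the precise dependence of the constant on $R$.

\begin{prob}
Let $2\leq t<R$.
Does the bound of Theorem \ref{Thm_Main} hold for all $r>R$ and all $q$?
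Can $C(R)$ be taken polynomial in $R$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AMNT}
G.~N. Alfarano, G.~Marino, A.~Neri and R.~Trombetti.
A geometric approach to generalized covering radii of linear codes.
arXiv:2606.16669, 2026.

\bibitem{Alon}
N.~Alon.
Combinatorial Nullstellensatz.
\emph{Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{BDHP}
A.~Bishnoi, J.~D'haeseleer, D.~Haemers and A.~Potechin.
Blocking sets, minimal codes and trifferent codes.
\emph{J. London Math. Soc.}, 109:e12938, 2024.

\bibitem{BKT}
J.~Bourgain, N.~Katz and T.~Tao.
A sum-product estimate in finite fields, and applications.
\emph{Geom. Funct. Anal.}, 14:27--57, 2004.

\bibitem{DGMP}
A.~A. Davydov, M.~Giulietti, S.~Marcugini and F.~Pambianco.
Linear nonbinary covering codes and saturating sets in projective spaces.
\emph{Adv. Math. Commun.}, 5:119--147, 2011.

\bibitem{Denaux}
L.~Denaux.
Constructing saturating sets in projective spaces using subgeometries.
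\emph{Des. Codes Cryptogr.}, 90:2113--2144, 2022.

\bibitem{EFS}
D.~Elimelech, M.~Firer and M.~Schwartz.
The generalized covering radii of linear codes.
\emph{IEEE Trans. Inform. Theory}, 67:8070--8085, 2021.

\bibitem{FS}
Sz.~L. Fancsali and P.~Sziklai.
Higgledy-piggledy subspaces and uniform subspace designs.
\emph{Des. Codes Cryptogr.}, 79:625--645, 2016.

\bibitem{FK}
H.~Furstenberg and Y.~Katznelson.
An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory.
\emph{J. Analyse Math.}, 45:117--168, 1985.

\bibitem{HT}
H.~D.~L. Hollmann and L.~M.~G.~M. Tolhuizen.
Optimal codes for correcting a single (wrap-around) burst of erasures.
\emph{IEEE Trans. Inform. Theory}, 54:4361--4364, 2008.

\bibitem{LSW}
H.~Li, C.~Shangguan and H.~Wei.
The optimal asymptotic rate of generalized covering codes.
arXiv:2608.24856, 2026.

\bibitem{LX}
S.~Li and M.~Xiong.
The generalized covering radii of Melas codes.
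arXiv:2608.29906, 2026.

\bibitem{McNaughton}
R.~McNaughton.
Scheduling with deadlines and loss functions.
\emph{Management Sci.}, 6:1--12, 1959.

\bibitem{XYZ}
M.~Xiong, C.~H. Yip and F.~Zullo.
Asymptotic bounds on generalized covering radii of binary primitive BCH codes.
arXiv:2608.30961, 2026.

\end{thebibliography}

\end{document}
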